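# A global Preparation Theorem and the polyhedral structure of $B(\infty)$ for every Kac–Moody algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph's Preparation Theorem constructs, for one simple root at a time, a set of linear functions whose maximum is invariant under the corresponding Kashiwara operators. We prove a Preparation Theorem for all simple roots at once. It holds for every generalized Cartan matrix, symmetrizable or not, and every realization $B_J(\infty)$. We deduce defining linear inequalities for $B_J(\infty)$ and a formula for the dual Kashiwara parameters. This removes the hypothesis of "no false trails" from the results of Joseph and Zelikson. We also give a recursion that computes all Berenstein–Zelevinsky trails in this formula from the Cartan matrix. Finally, we show that the "giant $S$-sets" proposed for this purpose need not exist, already in type $E_6$.

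## 1. Introduction

### 1.1. The crystal

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix. Let $J=(i_1,i_2,\dots)$ be a sequence in which every element of $I$ occurs infinitely often. Every finite word is a prefix of such a sequence. We call $k$ an *$s$-place* if $i_k=s$.

Let $M$ be the group of finitely supported integer sequences $m=(m_1,m_2,\dots)$, with standard basis $\delta_k$. Let $M_\ell$ consist of the sequences supported in $[1,\ell]$. We write linear forms on $M$ as $z=\sum_k z[k]\,m_k$. Put

$$r_k=m_k+\sum_{j>k}a_{i_ki_j}m_j,\qquad \rho_s=\sum_j a_{si_j}m_j,\qquad \varepsilon_s=\max_{i_k=s}r_k .$$

The $r_k$ are the *Kashiwara functions*. Since $r_k(m)=0$ for large $k$, we have $\varepsilon_s\ge0$. We set $r_\infty=0$ and $\delta_\infty=0$.

Define $\tilde f_sm=m+\delta_k$, where $k$ is the smallest $s$-place with $r_k(m)=\varepsilon_s(m)$. Then $B_J(\infty)\subset M$ is the set generated from $0$ by the $\tilde f_s$.

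We use one fact from crystal theory. It follows from Kashiwara's embedding theorem [Kas], extended to non-symmetrizable $A$ in [J0, §2.5].

> For any two sequences $J,J'$ there is a bijection $B_J(\infty)\to B_{J'}(\infty)$ that fixes $0$, commutes with the $\tilde f_s$, and preserves $\varepsilon_s$ and $\rho_s$. The *dual Kashiwara parameter* $\varepsilon_t^*$ is the first coordinate in any realization whose sequence begins with $t$.

### 1.2. Known results

For an $s$-place $k$, let $C_k$ be the additive monoid generated by the forms $r_k-r_j$, where $j$ is an $s$-place or $\infty$. Call a set $Z$ of linear forms **prepared at $k$** if

$$\text{for every }z\in Z\text{ there is }z'\in Z\text{ with }\quad z'-z\in C_k\quad\text{and}\quad z'[k]=0 .$$

This is the form of Joseph's condition $S$ that yields invariance; see [J1, 6.7, $(*)$ and $(P_8)$].

A *driving function of type $s$* is a form $h$ whose coefficients at the successive $s$-places are $-c_1,\dots,-c_q,0,\dots$, with $c_i\in\mathbb N$. Joseph attaches to it a finite set $H(\mathbf c)$, called its *$S$-set*. His Preparation Theorem [J1, Theorem 8.6] shows that $H(\mathbf c)$ is prepared at the first $q+1$ places of the single index $s$. These sets are studied further in [JL] and [J2].

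The purpose of that theorem is to express $\varepsilon_t^*$ as a maximum of linear forms, and hence to prove that $B_J(\infty)$ is polyhedral. For this one needs a single set that is prepared for all $s$, with one necessary exception. The best previous results that I know are the following.

* In finite type, Berenstein and Zelevinsky [BZ, Theorems 3.9 and 3.10] describe $\varepsilon_t^*$ and $B_J(\infty)$ by *trails*.
* For symmetrizable $A$ and reduced words, Littelmann [L, §1] shows that the string parameters are the lattice points of a rational cone. He gives explicit inequalities for special words.
* Nakashima and Zelevinsky [NZ] give inequalities under a positivity hypothesis that fails in general. Explicit systems are known for adapted sequences in classical finite type, classical affine type and rank two; see [Kan].
* For general $A$, Joseph and Zelikson obtain the trail formula and polyhedrality *assuming the absence of false trails*; see [JZ] and [J3, 1.7–1.8].
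* Kanakubo, Koshevoy and Nakashima [KKN] compute the trails in classical finite types, in type $G_2$, and for some fundamental weights of the other exceptional types.

### 1.3. New results

Let $\mathfrak g^\vee$ be the complex Kac–Moody algebra of the transposed matrix. It has Chevalley generators $E_i,F_i,H_i$ and simple roots $\alpha_i$, with $\alpha_i(H_j)=a_{ij}$. All roots and weights below belong to $\mathfrak g^\vee$. Let $v_t$ be a highest weight vector of the simple module with fundamental highest weight $\varpi_t$. This module is integrable for every $A$ [Kac, Lemma 10.1].

For $n\in M$ with nonnegative entries, put

$$F^{(n)}=\cdots F_{i_2}^{(n_2)}F_{i_1}^{(n_1)},\qquad F_i^{(a)}=F_i^a/a! .$$

For a vector $u$ of weight $\gamma$ in an integrable module, define

$$z_n^u=\sum_l n_lr_l-\sum_j\gamma(H_{i_j})\,m_j,\qquad Z(u)=\{z^u_n: F^{(n)}u\ne0\}.$$

**Theorem A (global Preparation Theorem).** *Let $A$, $J$ and $u$ be arbitrary, and let $k$ be an $s$-place. For every $z\in Z(u)$ there is $z'\in Z(u)$ such that $z'-z\in C_k$ and*

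$$z'[k]=0\qquad\text{or}\qquad z'\in\rho_s-r_k+Z(E_su).$$

*In particular, if $u$ is a highest weight vector, then $Z(u)$ is prepared at every place of every index.*

**Theorem B.** *Let $A$ and $J$ be arbitrary.*

1. *An element $m\in M$ lies in $B_J(\infty)$ if and only if*
$$\sum_{l\ge k}n_l\,r_l(m)\ \le\sum_{j\ge k,\ i_j=i_k}m_j$$
*for every $k\geq1$ and every $n$ supported in $[k,\infty)$ with $F^{(n)}v_{i_k}\ne0$.*
2. *If $(i_1,\dots,i_\ell)$ is reduced, then $m\in M_\ell$ lies in $B_J(\infty)$ if and only if $z(m)\le0$ for all $z\in\bigcup_t Z(v_t)$.*
3. *On $B_J(\infty)$ one has $\varepsilon_t^*=\max_{z\in Z(F_tv_t)}z$.*

*On each $M_\ell$ these systems are finite. Thus $B_J(\infty)\cap M_\ell$ is the set of lattice points of a rational polyhedral cone, and $B_J(\infty)$ is a semigroup.*

This answers the questions in [J1, 1.3–1.5] for every Kac–Moody algebra.

We next restrict to trails. Fix $t\in I$, let $p$ be the first $t$-place, and put $u=F_tv_t$. Joseph's *initial driving function* is $z_t^1=\rho_t-r_p$.

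Suppose that $(i_1,\dots,i_\ell)$ is reduced. For $j\le \ell$ put

$$w_j=s_{i_j}\cdots s_{i_1},\qquad \nu_j=(w_{j-1}\varpi_t)(H_{i_j})\ge0,\qquad \xi_j=F_{i_j}^{(\nu_j)}\cdots F_{i_1}^{(\nu_1)}v_t .$$

Here $w_0=1$. The vector $\xi_j$ spans the weight space of weight $w_j\varpi_t$.

A *trail of length $\ell$* is an $n\in\mathbb N^\ell$ such that $F^{(n)}u$ is a nonzero multiple of $\xi_\ell$. Its *function* is $z=\sum_{k\le\ell}z^u_n[k]\,m_k$, which determines $n$. Let $T_\ell$ be the set of these functions. Define $N(z)$ by $F^{(n)}u=N(z)\xi_\ell$ for $z\in T_\ell$, and put $N(z)=0$ for $z\notin T_\ell$. We shall see that $T_{\ell-1}\subset T_\ell$, compatibly with $N$.

**Theorem C.** *Let $A$ be arbitrary and $(i_1,\dots,i_\ell)$ reduced.*

1. *Suppose $w_\ell^{-1}\alpha_s<0$, for example $s=i_\ell$. Let $k\le\ell$ be an $s$-place and let $z\in T_\ell$, with $(z,k)\ne(z_t^1,p)$. Then there is $z'\in T_\ell$ with*
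$$z'[k]=0,\qquad z'-z\in\sum_{j\le\ell,\ i_j=s}\mathbb N\,(r_k-r_j).$$
2. *On $B_J(\infty)\cap M_\ell$, the parameter $\varepsilon_t^*$ is the maximum of the forms in $T_\ell\cup\{0\}$. If every prefix of $J$ is reduced, then $\varepsilon_t^*$ is the maximum of the forms in $\bigcup_\ell T_\ell$ on all of $B_J(\infty)$.*
3. *One has $N(0)=0$. Let $z$ be an integral form whose last nonzero coefficient is at a place $k\le\ell$. If $z[k]<0$, then $N(z)=0$. If $z[k]>0$, then*
$$z[k]\,N(z)=\chi+\sum_{j<k,\ i_j=i_k}(1-z[j])\,N(z-r_j+r_k), \tag{1}$$
*where $\chi=1$ if $i_k=t$ and $z=\rho_t-r_k$, and $\chi=0$ otherwise.*

Part 2 is the Joseph–Zelikson formula without its hypothesis. In (1), each form on the right is supported in $[1,k]$ and has $k$-th coefficient $z[k]-1$. Hence (1) generates $T_k$ from $T_{k-1}$ in finitely many steps, using only $A$. This covers all fundamental weights of $F_4,E_6,E_7,E_8$ as well as all infinite types.

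Our sets are not defined by assembling Joseph's $S$-sets, and the last theorem shows that such an assembly is impossible in general. Put $\beta_k=r_k-r_{k^+}$, where $k^+$ is the next $i_k$-place. A *giant $S$-set* [J3, 1.5 and 2.4] is a subset of $z_t^1+\sum_k\mathbb N\beta_k$ that contains $z_t^1$ and, for every $s$, is a disjoint union of $S$-sets of type $s$. The element $z_t^1$ is omitted from this union when $s=t$.

**Theorem D.**

1. *In type $E_6$, with $t$ the trivalent node and a bipartite reduced word for the longest element, there is no giant $S$-set. This remains true if disjointness is dropped.*
2. *In type $A_2^{(2)}$, the set of trail functions need not be a disjoint union of sets of lattice points of convex hulls of $S$-sets of a given type $s\ne t$.*

Some of the ideas have antecedents. The commutation formula in Lemma 1 is standard and also appears in [J3, §3]. It may be viewed as an infinitesimal form of the transformation rule for the decorations of [BK]. The descent argument for Theorem B(1) follows the pattern of [NZ]. The new point is that Lemma 1 forces the preparation property without any knowledge of which monomials are nonzero.

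## 2. Proof of Theorem A

From the definitions,

$$z^u_n[k]=n_k-h_k,\qquad h_k=\gamma(H_{i_k})-\sum_{l<k}a_{i_li_k}n_l. \tag{2}$$

Here $h_k$ is the $H_{i_k}$-weight of $F_{i_{k-1}}^{(n_{k-1})}\cdots F_{i_1}^{(n_1)}u$. We use two consequences of integrability.

**Finiteness.** For fixed $k$, only finitely many tuples $(n_1,\dots,n_k)$ occur among the $n$ with $F^{(n)}u\ne0$. This follows by induction from the local nilpotence of the $F_i$. In particular, $Z(u)$ restricts to a finite set of forms on each $M_\ell$.

**Extension.** A tuple $(n_1,\dots,n_k)$ giving a nonzero vector extends to any length $\ell$ so that the vector stays nonzero and $z^u_n[j]\ge0$ for $k<j\le\ell$. Choose successively $n_j=\max(0,h_j)$. This works because, in an integrable $\mathfrak{sl}_2$-module, $F^h$ is injective on the weight space of weight $h\ge0$.

**Lemma 1.** *For every nonnegative $n\in M$ and every $s\in I$,*

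$$E_sF^{(n)}u=F^{(n)}E_su-\sum_{j:\ i_j=s,\ n_j>0}z^u_{n-\delta_j}[j]\;F^{(n-\delta_j)}u. \tag{3}$$

*Proof.* Move $E_s$ to the right. It commutes with $F_i$ for $i\ne s$. If $H_sy=hy$, then
$$[E_s,F_s^{(a+1)}]\,y=(h-a)F_s^{(a)}y.$$
At an $s$-place $j$ we have $a=n_j-1$ and $h=h_j$. By (2), $h-a=-z^u_{n-\delta_j}[j]$. ∎

*Proof of Theorem A.* Write $z=z_n^u$ with $F^{(n)}u\ne0$. Suppose that

$$z_n^u[k]\ne0\qquad\text{and}\qquad F^{(n+\delta_k)}E_su=0. \tag{4}$$

Apply (3) to $n+\delta_k$. The summand with $j=k$ is $z_n^u[k]F^{(n)}u$, which is nonzero. So either another summand is nonzero, or the left side is nonzero. In both cases

$$F^{(n+\delta_k-\delta_j)}u\ne0,$$

where $j$ is an $s$-place other than $k$ in the first case, and $j=\infty$ in the second.

Replace $n$ by $n+\delta_k-\delta_j$, and call this an *exchange*. It adds $r_k-r_j$ to $z^u_n$ and raises $n_k$ by one. By Finiteness, after finitely many exchanges we reach an $n$ for which (4) fails.

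Put $z'=z_n^u$, so that $z'-z\in C_k$. If $z'[k]\ne0$, then $F^{(n+\delta_k)}E_su\neq0$. Since $E_su$ has weight $\gamma+\alpha_s$, we get

$$z'+r_k-\rho_s=z^{E_su}_{n+\delta_k}\in Z(E_su).\qquad ∎$$

## 3. Proof of Theorem B

Let $k$ be an $s$-place. Adding $\delta_k$ to $m$ raises $r_k$ by $1$. It raises $r_j$ by $2$ at earlier $s$-places, and does not change $r_j$ at later ones. This gives two facts.

First, if $m'=\tilde f_sm=m+\delta_k$, then

$$r_k(m)=\varepsilon_s(m),\qquad r_k(m')=\varepsilon_s(m')=\varepsilon_s(m)+1. \tag{5}$$

Second, suppose $\varepsilon_s(m)>0$, and let $k$ be the largest $s$-place attaining the maximum. Then $\tilde e_sm:=m-\delta_k$ satisfies $\tilde f_s\tilde e_sm=m$. If $m\in M_\ell$, then $\tilde e_sm\in M_\ell$.

Put
$$\Phi_u(m)=\max_{z\in Z(u)}z(m),\qquad \Phi_0=-\infty,\qquad \kappa_s=\rho_s-\varepsilon_s.$$
For $u\neq0$ the maximum exists by Finiteness.

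**Lemma 2.** *Let $\{x,y\}=\{m,\tilde f_sm\}$, in either order. Then*

$$\Phi_u(x)\le\max\{\Phi_u(y),\ \kappa_s(x)+\Phi_{E_su}(x)\}.$$

*In particular, if $E_su=0$, then $\Phi_u\circ\tilde f_s=\Phi_u$ on all of $M$.*

*Proof.* Let $k$ be the place at which $x$ and $y$ differ. Choose $z\in Z(u)$ maximal at $x$, and take $z'$ from Theorem A. By (5), every element of $C_k$ is nonnegative at $x$. Hence $z'(x)=\Phi_u(x)$.

If $z'[k]=0$, then $z'(x)=z'(y)\le\Phi_u(y)$. Otherwise $z'(x)\le\rho_s(x)-r_k(x)+\Phi_{E_su}(x)$, and $r_k(x)=\varepsilon_s(x)$. ∎

It follows that

$$\Phi_{v_t}=0\quad\text{on }B_J(\infty). \tag{6}$$

*Proof of B(1).* Let $\Phi^k(m)$ be the function $\Phi_{v_{i_k}}$ for the sequence $(i_k,i_{k+1},\dots)$, evaluated at the tail $(m_k,m_{k+1},\dots)$. The stated inequalities define the set
$$\Sigma=\{m\in M:\Phi^k(m)\le0\text{ for all }k\}.$$

If $\tilde f_s$ changes $m$ before place $k$, it fixes the tail. Otherwise it acts on the tail as the operator $\tilde f_s$ of the truncated sequence. By Lemma 2, $\Phi^k\circ\tilde f_s=\Phi^k$ in both cases. Thus $m\in\Sigma$ if and only if $\tilde f_sm\in\Sigma$. Since $0\in\Sigma$, we obtain $B_J(\infty)\subset\Sigma$.

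Next, every $m\in\Sigma$ has nonnegative entries. Say $m\in M_\ell$ and $k\le \ell$. For the truncated sequence, take $n_k=0$ and apply Extension. By (2), this gives an inequality
$$-m_k+\sum_{k<j\le\ell}d_jm_j\le0\qquad\text{with all }d_j\ge0.$$
Descending induction on $k$ gives $m_k\ge0$.

Finally, let $0\ne m\in\Sigma$, and let $m_k$ be its last nonzero entry. Then $\varepsilon_{i_k}(m)\ge r_k(m)=m_k>0$. The element $\tilde e_{i_k}m$ lies in $\Sigma$ and has a smaller sum of entries. By induction it lies in $B_J(\infty)$, and therefore so does $m$. ∎

This proof also shows that $B_J(\infty)$ is stable under the $\tilde e_s$, where they are defined.

*Proof of B(2).* Necessity is (6). Conversely, let $m\in M_\ell$ satisfy $\Phi_{v_t}(m)\le0$ for all $t$. The $\tilde e_s$ preserve these conditions, by Lemma 2. Taking $n=0$ and summing over $t$ shows that the conditions imply $\sum_jm_j\ge0$.

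So after finitely many applications of the $\tilde e_s$, we may assume that $r_k(m)\le0$ for all $k$. It suffices to show that then $m=0$.

Otherwise let $m_k$ be the last nonzero entry, so that $m_k=r_k(m)<0$. Since the word is reduced, $w_{k-1}^{-1}H_{i_k}$ is a positive coroot. Hence we can choose $t$ for which $\nu_k>0$. Take $n=(\nu_1,\dots,\nu_{k-1},0,\dots)$. Then $F^{(n)}v_t=\xi_{k-1}\ne0$, and (2) gives
$$z_n^{v_t}(m)=-\nu_km_k>0.$$
This is a contradiction. ∎

*Proof of B(3).* We first show that $\varepsilon_t^*$ satisfies

$$\varepsilon_t^*(0)=0,\qquad
\varepsilon_t^*(\tilde f_sm)=\begin{cases}\varepsilon_t^*(m),&s\ne t,\\ \max\{\varepsilon_t^*(m),\ \kappa_t(\tilde f_tm)\},&s=t.\end{cases} \tag{7}$$

We may check this in a realization with $i_1=t$. There $\varepsilon_t^*=m_1=\rho_t-r_1\ge\kappa_t$. If $\tilde f_s$ does not change $m_1$, then (7) follows. If it does, then $s=t$, and (5) shows that the new value $m_1+1$ equals $\kappa_t(\tilde f_tm)$.

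It remains to prove that $\Phi_u$, with $u=F_tv_t$, satisfies the same recursion. Clearly $\Phi_u(0)=0$. For $s\ne t$ we have $E_su=0$, so Lemma 2 applies.

Take $n_1=\dots=n_p=0$ and apply Extension. The resulting form agrees with $\rho_t-r_p$ at places up to $p$. It has nonnegative coefficients at later places, up to any prescribed length, while $\rho_t-r_p$ has zero coefficients there. Therefore

$$\Phi_u\ge\rho_t-r_p\ge\kappa_t\quad\text{on }B_J(\infty). \tag{8}$$

Now let $m\in B_J(\infty)$ and $m'=\tilde f_tm$. Since $E_tu=v_t$, Lemma 2 and (6) give

$$\Phi_u(m')\le\max\{\Phi_u(m),\kappa_t(m')\},\qquad \Phi_u(m)\le\max\{\Phi_u(m'),\kappa_t(m)\}.$$

By (5) and (8), $\Phi_u(m')\ge\kappa_t(m')=\kappa_t(m)+1$. So the second inequality says that $\Phi_u(m)\le\Phi_u(m')$. The first inequality is therefore an equality, as required. ∎

The final assertions of Theorem B follow from part 1 and Finiteness.

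## 4. Proof of Theorem C

In this section $(i_1,\dots,i_\ell)$ is reduced, $u=F_tv_t$, and $\nu=(\nu_1,\dots,\nu_\ell)$. We write $\mu\le\mu'$ if $\mu'-\mu\in\sum_i\mathbb N\alpha_i$.

We use the Weyl group invariance of weights and the nondegenerate contravariant form on a simple highest weight module [Kac, §§3.7 and 9.4]. Neither requires symmetrizability. In particular, $w\varpi_t-\alpha_s$ is not a weight if $w^{-1}\alpha_s<0$. Likewise, $w\varpi_t+a\alpha_s$ is not a weight if $a>0$ and $w^{-1}\alpha_s>0$.

**Lemma 3.**

(a) *If $y$ has weight $\mu$ and $F_{i_\ell}^{(n_\ell)}\cdots F_{i_{j+1}}^{(n_{j+1})}y$ is a nonzero multiple of $\xi_\ell$, then $\mu\le w_j\varpi_t$.*

(b) *If $n\in\mathbb N^\ell$ and $F^{(n)}v_t$ is a nonzero multiple of $\xi_\ell$, then $n=\nu$.*

*Proof.* The vectors $\xi_{j-1}$ and $\xi_j$ are the highest and lowest vectors of a simple module for the $\mathfrak{sl}_2$ of index $i_j$. Let $\mathfrak b^\pm$ be the Borel subalgebras. The Poincaré–Birkhoff–Witt theorem for the minimal parabolic subalgebras gives two facts:

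* $U(\mathfrak b^+)\xi_j$ is $F_{i_j}$-stable and contains $\xi_{j-1}$.
* $U(\mathfrak b^-)\xi_{j-1}$ is $E_{i_j}$-stable and contains $\xi_j$.

By the second fact, $E_{i_{j+1}}^{n_{j+1}}\cdots E_{i_\ell}^{n_\ell}\xi_\ell$ lies in $U(\mathfrak b^-)\xi_j$. Under the hypothesis of (a), this vector pairs nontrivially with $y$. This proves (a).

By the first fact, $F_{i_j}^{(n_j)}\cdots F_{i_1}^{(n_1)}v_t$ lies in $U(\mathfrak b^+)\xi_j$. In (b) this vector is nonzero, so its weight is at least $w_j\varpi_t$. By (a), equality holds for every $j$. Hence $n=\nu$. ∎

Part (a) shows that the positivity condition $(P)$ of [J3, 2.2] holds automatically. So, after the Chevalley involution, our trails are those of [J3] for $\mathfrak g^\vee$ that trivialize at $w_\ell$.

For $\ell<p$ the set $T_\ell$ is empty, since $w_\ell\varpi_t=\varpi_t$. For $\ell\ge p$, the sequence $\nu-\delta_p$ is a trail with function $z_t^1$.

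Let $n$ be a trail of length $\ell$ with function $z$. The weight before its last step is $w_\ell\varpi_t+n_\ell\alpha_{i_\ell}$. So (2) gives $z[\ell]=\nu_\ell-n_\ell$, and that weight equals $w_{\ell-1}\varpi_t-z[\ell]\alpha_{i_\ell}$. It follows that

$$z[\ell]\ge0\ \text{ for all }z\in T_\ell,\qquad T_{\ell-1}=\{z\in T_\ell:z[\ell]=0\}. \tag{9}$$

The values of $N$ agree under this identification.

*Proof of C(1).* Run the exchanges of §2, starting from a trail $n$. The vector $F^{(n+\delta_k)}u$ is zero, because $w_\ell\varpi_t-\alpha_s$ is not a weight. So an exchange with $j=\infty$ never occurs. Any other exchange has $n_j>0$, hence $j\le\ell$, and produces another trail.

Suppose the process ends at a trail $n$ with $F^{(n+\delta_k)}E_su\ne0$. Then $s=t$, and $n+\delta_k=\nu$ by Lemma 3(b).

Now $\nu_j=0$ for $j<p$, and $\nu_p=1$. If $k\ne p$, then $F^{(n)}u$ vanishes because $F_t^2v_t=0$. Hence $k=p$ and $n=\nu-\delta_p$. Since $n_p=0$ and each exchange raises $n_p$, no exchange took place. Thus $(z,k)=(z_t^1,p)$, which was excluded. So the process ends with $z'[k]=0$. ∎

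*Proof of C(2).* By B(3), every form in $T_\ell$ is at most $\varepsilon_t^*$ on $B_J(\infty)\cap M_\ell$. Also $\varepsilon_t^*\ge0$. We prove the reverse bound.

For $\ell\ge p$, put $\psi_\ell=\max_{z\in T_\ell}z$. Suppose that $m$ and $m'=\tilde f_sm=m+\delta_k$ lie in $B_J(\infty)\cap M_\ell$, and that $w_\ell^{-1}\alpha_s<0$. By C(1) and (5), some form in $T_\ell$ that is maximal at $m$ has $k$-th coefficient $0$, or $1$ in the exceptional case. Therefore

$$\psi_\ell(m')\ge\psi_\ell(m),\qquad \psi_\ell(m')\ge z_t^1(m')\ge\kappa_t(m').$$

By (7), each of the inequalities $\varepsilon_t^*\le\psi_\ell$ and $\varepsilon_t^*\le\max(0,\psi_\ell)$ passes from $m$ to $m'$.

For the first assertion, use induction on $\ell$. If $\ell<p$, the elements of $B_J(\infty)\cap M_\ell$ are reached without $\tilde f_t$, so $\varepsilon_t^*=0$ on them.

Let $\ell\ge p$ and $m\in B_J(\infty)\cap M_\ell$. While $m_\ell>0$ we have $\varepsilon_{i_\ell}(m)>0$, and we can apply $\tilde e_{i_\ell}$. Thus $m$ is obtained from an element of $B_J(\infty)\cap M_{\ell-1}$ by a power of $\tilde f_{i_\ell}$. Since $T_{\ell-1}\subset T_\ell$, the bound passes from that element to $m$.

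For the second assertion, start from $\varepsilon^*_t(0)=0=\psi_p(0)$ and follow a path of operators $\tilde f_s$. Before each step, increase $\ell$ so that $i_\ell=s$ and both elements lie in $M_\ell$. The bound $\varepsilon_t^*\le\psi_\ell$ persists along the path. ∎

*Proof of C(3).* By (9), $N(0)=0$, and we may assume $\ell=k$ and $z[k]>0$. Put $s=i_k$.

Formula (2) is unitriangular, so $z$ corresponds to a unique $n\in\mathbb Z^k$. The form $z-r_j+r_k$ corresponds to $n+\delta_k-\delta_j$, and its $j$-th coefficient is $z[j]-1$. Moreover, $\chi=1$ exactly when $s=t$ and $n+\delta_k=\nu$.

Every term of (1) vanishes if $n+\delta_k$ has a negative entry, or if $\varpi_t-\alpha_t-\sum_l n_l\alpha_{i_l}\ne w_k\varpi_t$.

In the remaining case, apply (3) to $n+\delta_k$. The left side vanishes, because $w_k\varpi_t-\alpha_s$ is not a weight. The first term on the right is $\chi\,\xi_k$, by Lemma 3(b). Comparing coefficients of $\xi_k$ gives (1). The summands absent from (3) correspond to sequences with a negative entry, for which $N=0$. ∎

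## 5. Proof of Theorem D

Write $\beta_{s,i}$ for $\beta_k$ when $k$ is the $i$-th $s$-place. We use two properties of the $S$-set of a driving function $h$ of type $s$.

**(S1)** It contains $h$ and $h^*=h+\sum_ic_i\beta_{s,i}$. Each of its elements has the form $h+\sum_ix_i\beta_{s,i}$, where $0\le x_i\le c_i$ and each $x_i$ is an integer combination of the $c_j$. See [J1, 4.4 and 5.7] and [J2, 2.1 and 2.3].

**(S2)** If $c_2>c_3$, it contains $h+(c_2-c_3)\beta_{s,2}$. This is the function of the complete tableau $(2,2,1,2,\dots,2)$, whose only order relation is $c_3\le c_2$. See [J1, 3.2.1 and 4.4], and compare [J1, 5.3, Example 1].

### 5.1. Type $E_6$

Let $t$ have neighbours $a,b,d$. Let $a'$ and $b'$ be the end nodes adjacent to $a$ and $b$. The word $(a,b,d,t,a',b')$, repeated six times, is a reduced word for the longest element.

For a node $y$, write $y_i$ for the coordinate at its $i$-th occurrence. Then $z_t^1=t_1-a_1-b_1-d_1$, and

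$$\beta_{y,i}=\begin{cases}y_i+y_{i+1}-\sum_{o\sim y}o_i,&y\in\{a,b,d\},\\ y_i+y_{i+1}-\sum_{o\sim y}o_{i+1},&y\in\{t,a',b'\},\end{cases}$$

where $o$ runs over the neighbours of $y$.

Put $\operatorname{wt}z=-\sum_kz[k]\varpi_{i_k}$. Then $\operatorname{wt}z_t^1=\varpi_t-\alpha_t$ and $\operatorname{wt}\beta_{s,i}=-\alpha_s$. Normalize $|\alpha_s|^2=2$, and put $R=|\varpi_t|^2$.

Let $z$ lie in the $S$-set of type $s$ driven by $h$. With the notation of (S1), put $C=\sum c_i$ and $x=\sum x_i$. Then $0\le x\le C$, and

$$(\operatorname{wt}z,\alpha_s)=C-2x,\qquad |\operatorname{wt}z|^2=|\operatorname{wt}h|^2-2x(C-x). \tag{10}$$

Suppose that $Z$ is a giant $S$-set, with disjointness not required.

**Step 1: $|\operatorname{wt}z|^2\le R$ for all $z\in Z$.** Use induction on the height of $\varpi_t-\operatorname{wt}z$. Equality holds for $z_t^1$. If $\operatorname{wt}z$ is dominant, the bound follows from $\operatorname{wt}z\le\varpi_t$.

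Otherwise choose $s$ with $(\operatorname{wt}z,\alpha_s)<0$, and an $S$-set of type $s$ in $Z$ that contains $z$. By (10), $x>0$. So the induction hypothesis applies to $h$, and (10) gives the bound for $z$.

**Step 2: forced elements.** Suppose $z\in Z$ satisfies $|\operatorname{wt}z|^2=R$ and $(\operatorname{wt}z,\alpha_s)>0$. Then Step 1 and (10) force $x=0$. So $z$ drives an $S$-set of type $s$ contained in $Z$. In particular $z^*\in Z$, and $|\operatorname{wt}z^*|^2=R$.

Apply this repeatedly, starting from $z_t^1$ and using the indices shown.

| Indices used | Resulting element of $Z$ |
|---|---|
| $a,\ b,\ d$ | $-2t_1+a_2+b_2+d_2-a'_1-b'_1$ |
| $t$ | $2t_2-a_2-b_2-d_2-a'_1-b'_1$ |
| $a',\ b'$ | $2t_2-2a_2-2b_2-d_2+a'_2+b'_2$ |
| $b,\ d$ | $-t_2-2a_2+2b_3+d_3+a'_2-b'_2$ |
| $t$ | $t_3-2a_2-a_3+b_3+a'_2-b'_2$ |

By the same argument, the last element drives an $S$-set of type $a$ in $Z$, with $\mathbf c=(0,2,1,0,0)$. By (S2) we may add $\beta_{a,2}$ to it. This gives

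$$g=t_3-t_2-a_2+b_3-b_2'\in Z,$$

and $|\operatorname{wt}g|^2=R-4$ by (10).

**Step 3: a contradiction.** The form $g$ lies in an $S$-set of type $t$ in $Z$, driven by some $h$. Since $(\operatorname{wt}g,\alpha_t)=0$, formula (10) gives
$$|\operatorname{wt}h|^2=R-4+2x^2.$$
Step 1 forces $x\le1$. The coefficient of $t_3$ in $h$ must be nonpositive. Hence $h=g-\beta_{t,i}$ with $i=2$ or $i=3$, and $x_i=1$.

* If $i=2$, then $\mathbf c=(0,2,0,0,0)$, so $x_2$ must be even.
* If $i=3$, then $\mathbf c=(0,1,0,1,0)$, so $x_3\le c_3=0$.

Both cases contradict (S1). This proves D(1). ∎

### 5.2. Type $A_2^{(2)}$

Take $a_{12}=-1$, $a_{21}=-4$, $J=(1,2,1,2,\dots)$, $t=2$ and $s=1$. Put $T=\bigcup_\ell T_\ell$. We have

$$z_t^1=m_2-4m_1,\quad \beta_1=m_1-m_2+m_3,\quad\beta_2=m_2-4m_3+m_4,\quad\beta_3=m_3-m_4+m_5 .$$

For $x\in\mathbb Z$, put
$$g_x=z_t^1+x\beta_1+\beta_2=(x-4)(m_1+m_3)+(2-x)m_2+m_4.$$
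Theorem C(3) gives

$$N(z_t^1+x\beta_1)=\binom4x,\qquad N(g_x)=\delta_{x,0}+(x-1)\binom4x .$$

So $g_x\in T$ exactly for $x=2,3,4$.

The form $g_x$ is then a driving function of type $1$ with $\mathbf c=(4-x,4-x,0,\dots)$. By [J2, Theorem 1.4], the lattice points of the convex hull of its $S$-set form the triangle

$$K_x=\{g_x+i\beta_1+j\beta_3:\ 0\le i\le j\le4-x\}.$$

Suppose $T$ has a decomposition as in D(2). The part containing $g_x$ is driven by an element of $T$ obtained from $g_x$ by subtracting some of $\beta_1,\beta_3,\beta_5,\dots$. Subtracting any of $\beta_3,\beta_5,\dots$ would make the last nonzero coefficient negative, contrary to (9). So this part is $K_y$ for some $2\le y\le x$.

Thus $K_2$ is a part. Since $g_3\notin K_2$, the set $K_3$ is another part. Both contain $g_3+\beta_3$, so they are not disjoint. This proves D(2). ∎

## References

[BK] A. Berenstein, D. Kazhdan, *Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases*, Contemp. Math. 433 (2007), 13–88.

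[BZ] A. Berenstein, A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math. 143 (2001), 77–128.

[J0] A. Joseph, *Consequences of the Littelmann path theory for the structure of the Kashiwara $B(\infty)$ crystal*, in Highlights in Lie Algebraic Methods, Progr. Math. 295, 2012.

[J1] A. Joseph, *A Preparation Theorem for the Kashiwara $B(\infty)$ crystal*, arXiv:1510.06211.

[J2] A. Joseph, *Convexity properties of the canonical $S$-graphs*, arXiv:1701.05319.

[J3] A. Joseph, *Trails, $S$-graphs and identities in Demazure modules*, arXiv:1702.00243.

[JL] A. Joseph, P. Lamprou, *A new interpretation of the Catalan numbers*, arXiv:1512.00406.

[JZ] A. Joseph, S. Zelikson, *Dual Kashiwara functions for the $B(\infty)$ crystal*, in Lie Groups, Geometry, and Representation Theory, Progr. Math. 326, 2018.

[Kac] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

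[Kan] Y. Kanakubo, *A conjecture on monomial realizations and polyhedral realizations for crystal bases*, arXiv:2503.06417.

[Kas] M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993), 839–858.

[KKN] Y. Kanakubo, G. Koshevoy, T. Nakashima, *An algorithm for Berenstein–Kazhdan decoration functions and trails for classical Lie algebras*, arXiv:2207.08065.

[L] P. Littelmann, *Cones, crystals, and patterns*, Transform. Groups 3 (1998), 145–179.

[NZ] T. Nakashima, A. Zelevinsky, *Polyhedral realizations of crystal bases for quantized Kac–Moody algebras*, Adv. Math. 131 (1997), 253–278.
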